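\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{\mathbb{M}}
\newcommand{\tM}{\widetilde{\mathbb{M}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cf}{\textit{cf.}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\conv}{conv}

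\title[Non-reversible Finsler M\"obius bands and Klein bottles]
{Optimal systolic inequalities on non-reversible Finsler M\"obius bands and Klein bottles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the Holmes--Thompson volume of a Finsler M\"obius band, reversible or not, in terms of its height and of its four oriented systoles. The bound refines the optimal inequalities of Sabourau and Yassine and extends them to all Finsler metrics. It implies Pu's inequality for non-reversible metrics on the projective plane. We also determine two optimal systolic constants of the Klein bottle: $\frac{15}{8\pi}$ for the Holmes--Thompson volume of arbitrary Finsler metrics, and $\frac{\pi}{4}$ for the Busemann volume of reversible ones.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{systole} $\sys(M)$ of a compact nonsimply connected surface~$M$ is the least length of a noncontractible loop. The infimum of $\area/\sys^2$ over Riemannian metrics is known for three closed surfaces. It equals $\frac{\sqrt3}{2}$ on the torus~$\T^2$ by a theorem of C.~Loewner, $\frac2\pi$ on the projective plane~$\RP^2$ by a theorem of P.~Pu~\cite{Pu52}, and $\frac{2\sqrt2}{\pi}$ on the Klein bottle~$\K$ by a theorem of C.~Bavard~\cite{Ba86}.

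\medskip

The same question makes sense for Finsler metrics, where each tangent plane carries a norm, once a notion of volume has been chosen. We mainly use the Holmes--Thompson volume~$\vol_{HT}$, \cf~Section~\ref{sec:prelim}. The norms need not be symmetric. When they are, the metric is called \emph{reversible}, and the three surfaces have the same optimal constant by results of S.~Ivanov for~$\RP^2$, S.~Sabourau for~$\T^2$ and M.~Cossarini for~$\K$.

\begin{theorem}[\cite{Iv02,Iv11,Sa10,Co20}]\label{thm:known}
Every reversible Finsler metric on $\RP^2$, $\T^2$ or~$\K$ satisfies the optimal inequality $\vol_{HT}\geq\frac2\pi\sys^2$.
\end{theorem}

The case of the Klein bottle had been conjectured by S.~Sabourau and Z.~Yassine. Under symmetry assumptions, they deduced it from the following result. Here the \emph{height}~$h(\M)$ of a M\"obius band~$\M$ is the least length of an arc with endpoints in~$\partial\M$ that cannot be deformed into~$\partial\M$.

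\begin{theorem}[\cite{SY16}]\label{thm:SY}
Every reversible Finsler M\"obius band~$\M$ satisfies
\begin{equation}\label{eq:SY}
\vol_{HT}(\M)\geq
\begin{cases}
\frac2\pi\,\sys(\M)\,h(\M) & \text{if } h(\M)\leq\sys(\M),\\[2pt]
\frac1\pi\,\sys(\M)\,\bigl(\sys(\M)+h(\M)\bigr) & \text{if } h(\M)\geq\sys(\M).
\end{cases}
\end{equation}
This bound is optimal for each value of $h(\M)/\sys(\M)$.
\end{theorem}

Less is known without reversibility. On the torus, J.~C.~\'Alvarez Paiva, F.~Balacheff and K.~Tzanev~\cite{ABT16} showed that the optimal constant drops to~$\frac{3}{2\pi}$. On the projective plane, Cossarini~\cite{Co20} announced that it remains~$\frac2\pi$. His argument is presented as a sketch and relies on a discretization theorem whose proof is not included. The statement appears as an open problem in~\cite[Conjecture~3.10]{CT26}. We know of no optimal result on the M\"obius band or the Klein bottle.

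\medskip

In this article, we treat these three nonorientable surfaces. Fix a generator of $\pi_1(\M)\simeq\Z$, so that each oriented loop of~$\M$ has a \emph{degree}. Denote by $s_\pm=s_\pm(\M)$ the least length of a loop of degree~$\pm1$, and by $t_\pm=t_\pm(\M)$ \emph{half} the least length of a loop of degree~$\pm2$. Thus $0<t_\pm\leq s_\pm$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\M$ be a Finsler M\"obius band of height~$h$, not necessarily reversible. Then
\begin{equation}\label{eq:main}
\pi\,\vol_{HT}(\M)\geq (t_++t_-)\,h+s_+(s_+-t_+)+s_-(s_--t_-).
\end{equation}
The inequality is optimal for all prescribed values $0<t_\pm\leq s_\pm$ and $h>0$ with $h\geq\max\{s_+-t_+,\,s_--t_-\}$.
\end{theorem}

The last condition holds for every reversible metric, \cf~Remark~\ref{rem:range}. Theorem~\ref{thm:main} has two direct consequences.

\begin{corollary}\label{cor:SY}
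The optimal inequalities~\eqref{eq:SY} hold for every Finsler M\"obius band, reversible or not.
\end{corollary}

\begin{corollary}\label{cor:Pu}
Every Finsler projective plane, reversible or not, satisfies the optimal inequality
\[
\vol_{HT}(\RP^2)\geq\frac2\pi\,\sys^2(\RP^2).
\]
\end{corollary}

J.~Chaidez and S.~Tanny~\cite{CT26} proved that the statement of Corollary~\ref{cor:Pu} implies Viterbo's inequality $c_{EHZ}(X)^2\leq2\vol(X)$ for the convex bodies $X\subset\mathbb{C}^2$ invariant under multiplication by~$i$, where $c_{EHZ}$ is the Ekeland--Hofer--Zehnder capacity. Their conditional theorem thus becomes unconditional.

\medskip

The Klein bottle behaves differently: the inequality conjectured in~\cite{SY16} does not extend to non-reversible metrics. Theorem~\ref{thm:main} yields the right constant.

\begin{theorem}\label{thm:klein}
Every Finsler Klein bottle, reversible or not, satisfies
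\[
\vol_{HT}(\K)\geq\frac{15}{8\pi}\,\sys^2(\K).
\]
The constant is optimal.
\end{theorem}

Our estimates also apply to the Busemann volume~$\vol_B$ of reversible metrics, which is their Hausdorff measure. For this volume, the optimal constant was known on $\RP^2$ and~$\T^2$ only, \cf~the introduction of~\cite{IMV26}.

\begin{theorem}\label{thm:kleinB}
Every reversible Finsler Klein bottle satisfies
\[
\vol_B(\K)\geq\frac\pi4\,\sys^2(\K).
\]
Equality holds for the square flat Klein bottle with the sup-norm.
\end{theorem}

The optimal constants are collected below. Those marked with a star are established in this article.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & \RP^2 & \T^2 & \K\\ \hline
\vol_{HT},\text{ reversible metrics} & 2/\pi & 2/\pi & 2/\pi\\
\vol_{HT},\text{ all metrics} & 2/\pi\ (\star) & 3/(2\pi) & 15/(8\pi)\ (\star)\\
\vol_{B},\text{ reversible metrics} & 2/\pi\ \text{\cite{Iv11}} & \pi/4\ \text{\cite{BG24}} & \pi/4\ (\star)
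\end{array}
\]

As in the work of Ivanov~\cite{Iv02,Iv11} and of Burago and Ivanov~\cite{BI02}, we bound the area of the dual unit disks by polygons whose vertices are cyclically ordered differentials of distance-like functions. Our functions come in pairs and have a period~$p$ along the band, as in Aubry--Mather theory. Each pair cuts a cap off every dual disk. When $p$ increases, the caps shrink, and as long as $p$ is just below~$t_+$ their volume decreases at a rate of roughly $2(s_+-p)$ or more. The functions cease to exist when $p$ exceeds~$t_+$. The key step is to raise~$t_+$ without increasing the volume of the caps, by slitting the band along a suitable geodesic. This allows $p$ to go all the way to~$s_+$.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix the notation and prove three elementary lemmas. We refer to~\cite{BCS00} for the basics of Finsler geometry.

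\medskip

A \emph{Finsler metric} on a compact surface~$M$ is a function $F:TM\to[0,\infty)$, positively homogeneous of degree one, such that away from the zero section $F$ is smooth and positive and $F^2$ has a positive definite fiberwise Hessian. It is reversible if $F(-X)=F(X)$ for all~$X$. We write $\ell(\gamma)$ for the length of an oriented path and $d(x,x')$ for the distance from $x$ to~$x'$. Geodesics have unit speed.

Let $B_x\subset T_xM$ be the unit disk and $B_x^*=\{\xi\in T_x^*M\mid \xi\leq F\}$ be the dual disk. In local coordinates, with $|\cdot|$ the Lebesgue measure,
\[
\vol_{HT}(M)=\frac1\pi\int_M|B_x^*|\,dx,\qquad \vol_B(M)=\int_M\frac{\pi}{|B_x|}\,dx.
\]
More generally, the density $|D_x|\,dx$ is independent of the coordinates for any family of subsets $D_x\subset T^*_xM$. The \emph{Legendre transform} sends a unit vector~$X$ to the unique covector $\mathcal{L}(X)\in B_x^*$ taking the value~$1$ at~$X$. It is an orientation-preserving homeomorphism from $\partial B_x$ to~$\partial B_x^*$.

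Volumes, systoles and heights are continuous under uniform convergence of the unit disks. Moreover, every continuous field of possibly asymmetric norms is a uniform limit of Finsler metrics, which can be taken reversible if the norms are symmetric. We therefore allow such fields in the examples.

\medskip

We represent a M\"obius band as $\M=\tM/\langle a\rangle$, where
\[
\tM=\R\times[-1,1],\qquad a(\theta,y)=(\theta+1,-y).
\]
The strip~$\tM$ has its standard orientation. Its lower and upper boundary lines are denoted by $\partial_0$ and $\partial_1=a\partial_0$. The degree of a loop is the integral of~$d\theta$, and $h(\M)$ is the distance from $\partial_0$ to~$\partial_1$. We denote by $C=\tM/\langle a^2\rangle$ the orientable double cover.

The first lemma follows from a classical cut-and-paste argument, \cf~\cite{He32}.

\begin{lemma}\label{lem:surgery}
Let $\gamma$ be a loop of degree $n\geq1$ in~$\M$. Then $\ell(\gamma)\geq nt_+$. If $n$ is odd, then $\ell(\gamma)\geq s_++(n-1)t_+$.
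\end{lemma}

\begin{proof}
We can assume that $\gamma$ is a generic immersion into the interior of~$\M$. Resolve all its crossings in accordance with the orientation. This decomposes~$\gamma$ into loops which, after a small perturbation, are simple and pairwise disjoint. Their degrees lie in $\{0,\pm1,\pm2\}$ and add up to~$n$, and at most one of them is odd. If $n$ is even, at least $n/2$ of these loops have degree~$2$, and we are done.

If $n$ is odd, start from the loop of odd degree and add the other loops one at a time, keeping the union connected. The total degree goes from $\pm1$ to~$n$ by steps of $0$ or~$\pm2$, so it equals~$1$ at some stage. At this stage, the union can be traversed as a single loop of degree~$1$, and its length is at least~$s_+$. At least $(n-1)/2$ of the remaining loops have degree~$2$. This gives the second bound, and the first follows since $s_+\geq t_+$.
\end{proof}

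Extend the metric slightly beyond~$\partial\M$. Let $r$ be a collar coordinate which vanishes on~$\partial\M$ and is positive inside~$\M$. We say that $\M$ has \emph{convex boundary} if every geodesic tangent to~$\partial\M$ satisfies $\ddot r<0$ at the point of tangency.

In this case, $r$ has no local minimum near~$\partial\M$ along a geodesic. Hence a short geodesic segment with endpoints in~$\M$ lies in the interior of~$\M$, except possibly for its endpoints. It follows that the shortest paths of~$\tM$ are smooth geodesics which meet the boundary at most at their endpoints, and transversally.

\begin{lemma}\label{lem:convex}
For every $\eps>0$, there is a smooth function $f:\M\to[0,\eps]$, supported in $\{r\leq\eps\}$, such that $(\M,e^fF)$ has convex boundary.
\end{lemma}

\begin{proof}
Take $f=f(r)$ with values in $[0,\min\{\eps,1\}]$. The geodesics of~$e^fF$ are the trajectories of the Hamiltonian $e^{-f}F^*$ on the level~$1$, where $F^*$ is the dual norm. They satisfy
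\[
\dot x=e^{-f}\partial_\xi F^*,\qquad \dot\xi=df-e^{-f}\partial_xF^*.
\]
At a point where $r=\dot r=0$, we obtain
\[
\ddot r=e^{-f(0)}f'(0)\,\frac{\partial^2F^*}{\partial\xi_r^2}+O(1),
\]
where the last term is bounded independently of~$f$. There, $\xi$ is not proportional to~$dr$, because $\xi(\dot x)=1$ and $dr(\dot x)=0$. Thus $\partial^2F^*/\partial\xi_r^2$ is positive, and it is bounded away from zero by compactness. It suffices to take $f'(0)$ negative and large in absolute value.
\end{proof}

The next lemma is the cyclic order property used in~\cite{Iv02,Iv11}.

\begin{lemma}\label{lem:order}
Suppose that $\M$ has convex boundary. Let $\rho_1,\dots,\rho_k$ be shortest paths from distinct points $z_1,\dots,z_k\in\partial\tM$ to an interior point~$x$, with final velocities~$X_i$. Then the covectors $\mathcal{L}(X_i)$ are distinct, and their cyclic order on~$\partial B_x^*$ is that of the points~$z_i$ around the strip.
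\end{lemma}

\begin{proof}
The geodesic~$\rho_i$ is recovered from~$X_i$ by flowing backward until the boundary is reached. Hence the~$X_i$ are distinct. Suppose that $\rho_i$ and~$\rho_j$ meet at a point other than~$x$, with $i\neq j$. Switching from $\rho_i$ to~$\rho_j$ at this point gives a shortest path from~$z_i$ to~$x$ with final velocity~$X_j$, which is impossible for the same reason. The paths are therefore simple and disjoint away from~$x$, and the result follows from the planarity of the strip.
\end{proof}

\section{Almost extremal metrics on the M\"obius band}\label{sec:examples}

In this section, we prove the optimality statement of Theorem~\ref{thm:main}. The metrics are described by their dual disks in the basis $(d\theta,dy)$.

\begin{example}\label{ex:mobius}
Let $0<t_\pm\leq s_\pm$ and $h>0$. Set $k_\pm=s_\pm-t_\pm$ and $m_\pm=\min\{s_\pm,h\}$, and assume that $h\geq k_\pm$ for both signs. Consider the polygons
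\[
P_+=\conv\bigl\{(0,\pm1),\,(t_+,\pm\tfrac{k_+}{m_+}),\,(s_+,0)\bigr\},\qquad
Q_+=\conv\{(0,\pm1),\,(t_+,0)\}.
\]
Since $\frac{k_+}{s_+}\leq\frac{k_+}{m_+}\leq1$, all the points defining~$P_+$ lie on its boundary, and
\[
|P_+|=t_++\frac{s_+k_+}{m_+},\qquad |Q_+|=t_+.
\]
Define $P_-$ and~$Q_-$ in the left half-plane in the same way, using $s_-$, $t_-$, $k_-$ and~$m_-$.

Consider the quotient by~$a$ of the strip $|y|\leq\frac h2+\eps$. For each sign, let the corresponding half of the dual disk at~$(\theta,y)$ be $P_\pm$ if $|y|\leq\frac{m_\pm}2$ and $Q_\pm$ if $|y|\geq\frac{m_\pm}2+\eps$, with linear interpolation in between. The two halves share the segment $\{0\}\times[-1,1]$ and lie in $\R\times[-1,1]$, so their union is convex.

We have $F\geq|dy|$, with equality on vertical vectors. Hence the height is $h+2\eps$. We also have $F\geq t_+\,d\theta$, with equality along the positively oriented boundary. Hence the least length in degree~$2$ is~$2t_+$.

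Now let $\gamma$ be a loop of degree~$1$. It meets the curve $\{y=0\}$. If it stays in the region $|y|\leq\frac{m_+}2$, where $F\geq s_+\,d\theta$, then $\ell(\gamma)\geq s_+$. Otherwise, the integral of~$|dy|$ over the part of~$\gamma$ in this region is at least~$m_+$. Since $F\geq t_+\,d\theta+\frac{k_+}{m_+}|dy|$ there, and $F\geq t_+\,d\theta$ elsewhere, we get $\ell(\gamma)\geq t_++k_+=s_+$. The curve $\{y=0\}$ has length~$s_+$.

Negative degrees are treated in the same way, so the four systoles have the prescribed values. As $\eps\to0$, the quantity $\pi\vol_{HT}$ tends to
\[
\sum_\pm\bigl(m_\pm|P_\pm|+(h-m_\pm)|Q_\pm|\bigr)=\sum_\pm\,(t_\pm h+s_\pm k_\pm),
\]
which is the right-hand side of~\eqref{eq:main}.
\end{example}

\begin{remark}\label{rem:range}
A reversible metric always satisfies $s_+\leq h+t_+$. Indeed, an arc of length~$h$ joining the two boundary circles of~$C$ meets both lifts of a shortest loop of degree~$2$. A subarc joining these lifts can be closed up in~$\M$ into a loop of odd degree, by using at most half of the loop of degree~$2$. Lemma~\ref{lem:surgery} then applies. Thus~\eqref{eq:main} is optimal for all the values attained by reversible metrics.
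\end{remark}

\section{Caps in the dual unit disks}\label{sec:caps}

In this section, we introduce the caps and estimate how their volume varies. Throughout, $\M$ is a Finsler M\"obius band with convex boundary.

\begin{definition}
Let $0\leq p<t_+$. A \emph{datum of slope~$p$} is a continuous function $\varphi:\partial_0\to\R$ with $\varphi\circ a^2=\varphi+2p$. It defines three functions on~$\tM$:
\[
u(x)=\min_{z\in\partial_0}\bigl(\varphi(z)+d(z,x)\bigr),\qquad v=u\circ a^{-1}+p,\qquad w=u-v.
\]
A \emph{$u$-ray} to~$x$ is a shortest path to~$x$ from a point~$z$ attaining the minimum. The point~$z$ is its \emph{source}. A \emph{$v$-ray} is the image under~$a$ of a $u$-ray; its source lies in~$\partial_1$.
\end{definition}

The minimum is attained, because $\varphi(z)+d(z,x)$ tends to~$+\infty$ at both ends of~$\partial_0$. On the right, this holds since $p\geq0$. On the left, it follows from $p<t_+$ and from the bound $d(a^{-2n}x,x)\geq2nt_+$ of Lemma~\ref{lem:surgery}.

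The increments of $u$ and~$v$ along a path are at most its length, with equality along their respective rays. In particular, both functions are Lipschitz. Furthermore,
\begin{equation}\label{eq:equiv}
u\circ a=v+p,\qquad v\circ a=u+p,\qquad w\circ a=-w,
\end{equation}
so that $w$ descends to~$C$.

Call an interior point~$x$ \emph{regular} if $u$ and~$v$ are differentiable at~$x$. Almost every point is regular. If $X$ is the final velocity of a $u$-ray to a regular point~$x$, then $du_x\in B_x^*$ and $du_x(X)=1$, so $du_x=\mathcal{L}(X)$. In particular, the $u$-ray to~$x$ is unique. The same holds for~$v$. By Lemma~\ref{lem:order}, $du_x$ and~$dv_x$ are distinct points of~$\partial B_x^*$.

\begin{definition}
The \emph{cap} $D_x$ at a regular point~$x$ is the convex hull of the counterclockwise arc of~$\partial B_x^*$ from $dv_x$ to~$du_x$. The map~$a$ reverses the orientation and exchanges $du$ and~$dv$, so the caps descend to~$\M$. The \emph{volume} and the \emph{gap} of~$\varphi$ are
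\[
V(\varphi)=\int_\M|D_x|\,dx,\qquad H(\varphi)=\sup_c\,\min_c w,
\]
where $c$ runs over the noncontractible loops of~$C$.
\end{definition}

For the zero datum, $u$ and~$v$ are the distances from $\partial_0$ and from~$\partial_1$. Thus $w\geq h(\M)$ on~$\partial_1$, and
\begin{equation}\label{eq:H0}
H(0)\geq h(\M).
\end{equation}
The next lemma bounds the gap when the slope is close to~$t_+$.

\begin{lemma}\label{lem:gap}
Let $0<s\leq s_+$. Every datum~$\varphi$ of slope $p\in(0,t_+)$ satisfies
\[
H(\varphi)\geq s-p-\Bigl(5+\frac sp\Bigr)(t_+-p).
\]
\end{lemma}

\begin{proof}
Define the \emph{excess} $E(\gamma)$ of a path of~$\M$ as its length minus the increment of $\frac12(u+v)$ along a lift. By~\eqref{eq:equiv}, it does not depend on the lift. The excess is additive and nonnegative. For a loop of degree~$n$, it equals $\ell(\gamma)-np$. Along a $u$-ray, it equals half the increment of~$w$.

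A shortest loop of degree~$2$ has excess $e=2(t_+-p)$. Let $c$ and~$ac$ be its two lifts to~$C$. Along a full turn of either lift, the increments of $u$ and~$v$ both fall short of the length by exactly~$e$. Along a subarc, they fall short by amounts lying in~$[0,e]$. Hence the oscillation of~$w$ on each lift is at most~$e$.

The projection to~$C$ of a $u$-ray ending on~$\partial_1$ meets both lifts. Exchanging their names if necessary, we can assume that it contains a possibly constant subarc from a point $x_0\in ac$ to a point $x_1\in c$. Set $m=\max_c w$. Since $ax_0\in c$, the excess of this subarc is
\[
\tfrac12\bigl(w(x_1)-w(x_0)\bigr)=\tfrac12\bigl(w(x_1)+w(ax_0)\bigr)\leq m.
\]
Continue along~$c$ from $x_1$ to~$ax_0$. The resulting path projects to a loop~$\gamma$ of~$\M$ of odd degree~$n$, with $E(\gamma)\leq m+e$.

If $m+e\geq s$, then $\min_c w\geq s-2e$ and we are done. Otherwise $-np\leq E(\gamma)<s$. Insert into~$\gamma$ a number
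\[
j=\max\Bigl\{0,\frac{1-n}2\Bigr\}\leq\frac12\Bigl(1+\frac sp\Bigr)
\]
of additional turns around~$c$. The new loop has positive odd degree, so its excess is at least $s_+-p$ by Lemma~\ref{lem:surgery}. Therefore $m+(j+1)e\geq s-p$. This gives $\min_c w\geq s-p-(j+2)e$, as required.
\end{proof}

\begin{lemma}\label{lem:coarea}
Let $\varphi$ be a datum and $f$ be a Lipschitz function on~$\tM$ with $f\circ a^2=f+2\delta$, where $\delta\geq0$. Then
\[
\int_C|df\wedge dw|\geq4\delta\,H(\varphi).
\]
\end{lemma}

\begin{proof}
We can assume that $H(\varphi)>0$. Let $0<H<H(\varphi)$. There is a noncontractible loop~$c$ of~$C$ with $w>H$ on~$c$, and so $w<-H$ on~$ac$. Extend $f$ and~$w$ slightly beyond the boundary and mollify them. This preserves the period of~$f$ and the two strict inequalities, while the differentials converge boundedly almost everywhere. We can thus assume that $f$ and~$w$ are smooth.

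Let $r\in(-H,H)$ be a regular value of~$w$ and of $w|_{\partial C}$. The level $\{w=r\}$ separates $c$ from~$ac$. It misses~$c$, so none of its components joins the two boundary circles. If each component cut off a disk from~$C$, then $c$ and~$ac$ would both lie in the complement of these disks, which is connected. Hence some component is a noncontractible circle. The integral of~$|df|$ along this circle is at least~$2\delta$. The coarea formula gives $\int_C|df\wedge dw|\geq2\delta\cdot2H$.
\end{proof}

We now increase the slope of a datum.

\begin{proposition}\label{prop:tilt}
Let $\varphi$ be a datum of slope~$p$, and let $\delta>0$ satisfy $p+\delta<t_+$. Then the datum $\varphi'=\varphi+\delta\theta$, of slope $p+\delta$, satisfies
\[
V(\varphi)\geq V(\varphi')+\delta\bigl(H(\varphi)+H(\varphi')\bigr).
\]
\end{proposition}

\begin{proof}
We use primes for the objects attached to~$\varphi'$. Let $x$ be regular for both data. Let $z,z'\in\partial_0$ be the sources of the $u$-ray and of the $u'$-ray to~$x$. Adding the inequalities
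\[
\varphi(z)+d(z,x)\leq\varphi(z')+d(z',x),\qquad \varphi'(z')+d(z',x)\leq\varphi'(z)+d(z,x)
\]
gives $\theta(z')\leq\theta(z)$. The same argument at~$a^{-1}x$ shows that the sources $\zeta,\zeta'\in\partial_1$ of the $v$-ray and of the $v'$-ray to~$x$ satisfy $\theta(\zeta')\leq\theta(\zeta)$. Thus $\zeta,\zeta',z',z$ are in counterclockwise order around the strip. If $z=z'$, the two rays coincide by uniqueness, and so $du_x=du'_x$. The same applies if $\zeta=\zeta'$.

By Lemma~\ref{lem:order}, the covectors $dv_x,dv'_x,du'_x,du_x$ are in counterclockwise order on~$\partial B_x^*$. Hence $D_x$ contains $D'_x$ and the two triangles with vertices $dv_x,dv'_x,du_x$ and $dv'_x,du'_x,du_x$. These three sets have disjoint interiors, so
\[
|D_x|\,dx\geq|D'_x|\,dx+\tfrac12\,|d(v'-v)\wedge dw|+\tfrac12\,|d(u'-u)\wedge dw'|.
\]
Both $v'-v$ and $u'-u$ increase by~$2\delta$ under~$a^2$. Integrate over~$C$, apply Lemma~\ref{lem:coarea} and divide by two.
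\end{proof}

\section{Systolic inequalities on Finsler M\"obius bands}\label{sec:mobius}

In this section, we prove Theorem~\ref{thm:main} and its two corollaries. The theorem is the sum of two one-sided estimates of the following form.

\begin{proposition}\label{prop:half}
Let $\M$ be a Finsler M\"obius band with convex boundary and height~$h$. Then
\[
V(0)\geq t_+h+s_+(s_+-t_+).
\]
\end{proposition}

Proposition~\ref{prop:tilt} only reaches slopes below~$t_+$. The next lemma removes this obstacle.

\begin{lemma}\label{lem:slit}
Let $(\M,F)$ have convex boundary and let $\varphi$ be a datum of slope~$p$. Let $\eps>0$ and
\[
t_+<t'<\min\{s_+,\,t_++\tfrac12s_+\}.
\]
Then there exist a Finsler M\"obius band~$\M'$ with convex boundary and a datum~$\varphi'$ of slope~$p$ on~$\M'$ such that
\[
s_+(\M')\geq s_+(\M),\qquad |t_+(\M')-t'|<\eps,\qquad V(\varphi')\leq V(\varphi)+\eps.
\]
\end{lemma}

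\begin{proof}
\emph{Step 1: the slit.}
Fix a $u$-ray $\rho:[0,L]\to\tM$ ending on~$\partial_1$. Let $\sigma(\tau)=\rho(L-\tau)$, and let $\bar\sigma$ be the projection of~$\sigma$ to~$\M$. Let $\tau_*\in(0,L]$ be the supremum of the~$\tau$ such that $\bar\sigma$ is injective on~$[0,\tau]$. We define a connected set~$\Gamma$ joining $\partial_1$ to~$\partial_0$ as follows.

If $\tau_*=L$, set $\Gamma=\sigma[0,L]$ and $\tau_1=0$. Otherwise, $\sigma(\tau_1)=a^k\sigma(\tau_*)$ for some $\tau_1<\tau_*$ and $k\in\Z$. If $k$ were even, the corresponding part of~$\rho$ would project to a nonconstant loop of degree~$k$ and length~$kp$. This is impossible for $k\leq0$, and contradicts Lemma~\ref{lem:surgery} for $k>0$. Thus $k$ is odd, and we set $\Gamma=\sigma[0,\tau_*]\cup a^{-k}\sigma[0,\tau_1]$.

Let $\tau_0\in(\tau_1,\tau_*)$, and let $\gamma$ be a loop of degree~$2$ disjoint from $\bar\sigma[0,\tau_0)$. A complete lift of~$\gamma$ joins the two ends of the strip, so it meets $\Gamma$ and~$a\Gamma$. It can do so only in $\sigma[\tau_0,\tau_*]$ and $a\sigma[\tau_0,\tau_*]$. Cut~$\gamma$ at two such points, and close up the two resulting arcs along $\bar\sigma[\tau_0,\tau_*]$. We obtain two loops whose degrees are odd and add up to~$2$. Either both degrees equal~$1$, or one of them is at least~$3$. By Lemma~\ref{lem:surgery},
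\[
\ell(\gamma)\geq\min\{2s_+,\,s_++2t_+\}-O(\tau_*-\tau_0),
\]
uniformly in~$\gamma$. We fix $\tau_0$ so close to~$\tau_*$ that the right-hand side exceeds~$2t'$. The \emph{slit} is the embedded arc $I=\bar\sigma[0,\tau_0]$. It meets~$\partial\M$ only at~$\bar\sigma(0)$, and transversally.

\medskip

\emph{Step 2: most rays avoid the slit.}
Let $x$ be a regular point lying on no translate of~$\rho$. We claim that the $u$-ray to~$x$ is disjoint from $a^n\sigma[0,\tau_0]$ for every even~$n$. Otherwise, it meets the $u$-ray~$a^n\rho$ at an interior point of~$\tM$. Following $a^n\rho$ up to this point, and then the ray to~$x$, we get a $u$-ray to~$x$. By uniqueness, the ray to~$x$ shares an initial segment with the maximal geodesic~$a^n\rho$. Hence $x\in a^n\rho$, a contradiction.

Let $U$ be a thin half-disk neighborhood of~$I$ in~$\M$, and let $U_0$ be its lift containing $\sigma[0,\tau_0]$. We take it so thin that $U_0$ misses~$\partial_0$. Call a regular point~$x$ \emph{good} if its projection is not in~$\overline U$ and if the $u$-rays to $x$ and to~$a^{-1}x$ miss $a^nU_0$ for every even~$n$. The good points form an $a$-invariant set, with projection $G\subset\M$. By the claim, almost every point becomes good as $U$ shrinks to~$I$. We can therefore fix~$U$ so that
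\begin{equation}\label{eq:bad}
\int_{\M\setminus G}|B_x^*|\,dx<\eps.
\end{equation}

\medskip

\emph{Step 3: opening the slit.}
Extend the velocity of~$\bar\sigma$ along~$I$ to a smooth vector field supported in~$U$ and nowhere pointing outward along~$\partial\M$. Its flow $\Phi_\tau:\M\to\M$, for $\tau\geq0$, consists of embeddings equal to the identity outside~$U$. The field points strictly inward at~$\bar\sigma(0)$, so this point is not in the image of~$\Phi_\tau$ for $\tau>0$. Since $\bar\sigma(\tau)=\Phi_\tau(\bar\sigma(0))$ for $\tau\leq\tau_0$, the band $\Phi_{\tau_0}(\M)$ is disjoint from $\bar\sigma[0,\tau_0)$.

The quantity $t_+(\Phi_\tau(\M))=t_+(\M,\Phi_\tau^*F)$ is continuous in~$\tau$. It is less than~$t'$ at $\tau=0$, and greater than~$t'$ at $\tau=\tau_0$ by Step~1. Choose~$\tau$ so that $N=\Phi_\tau(\M)$ satisfies $t_+(N)=t'$.

The lifted flow identifies the strip $\widetilde N\subset\tM$ with the standard one. This identification preserves the orientation and commutes with~$a$. Denote by $\partial_0'$ and~$\partial_1'$ the boundary lines of~$\widetilde N$. Then
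\[
\partial'_1\subset\partial_1\cup\bigcup_{n\text{ even}}a^nU_0.
\]
A good point~$x$ lies in the interior of~$\widetilde N$, and its $u$-ray misses~$\partial_1'$. Hence a final part of this ray joins $\partial_0'$ to~$x$ within~$\widetilde N$.

\medskip

\emph{Step 4: restoring convexity.}
Apply Lemma~\ref{lem:convex} to~$N$ with parameter~$\frac1i$. This gives metrics~$F_i$ on~$N$ with convex boundary and $F\leq F_i\leq e^{1/i}F$. For $i$ large, they agree with~$F$ on any given compact subset of the interior. We have $s_+(N,F_i)\geq s_+(\M)$, while $t_+(N,F_i)$ is at least~$t'$ and tends to~$t'$.

The restriction $\varphi'=u|_{\partial_0'}$ is a datum of slope~$p$ on~$(N,F_i)$. Let $u_i$ and~$v_i$ be its functions and $V_i$ its volume. Since $F_i\geq F$, we have $u_i\geq u$ on~$\widetilde N$. By the end of Step~3, $u_i(x)\to u(x)$ at every good point~$x$.

Suppose moreover that $x$ is regular for every~$i$, which excludes only a null set. Fix a small $\eta>0$. For $i$ large, the final segment of length~$\eta$ of the $u_i$-ray to~$x$ is an $F$-geodesic. Its initial point~$x_i$ satisfies
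\[
u(x)-u(x_i)\geq u(x)-u_i(x_i)=u(x)-u_i(x)+\eta,
\]
and the right-hand side tends to~$\eta$. Hence $u$ increases at unit speed along every limit of these segments, and the final velocity of such a limit is $\mathcal{L}^{-1}(du_x)$. This shows that $(du_i)_x\to du_x$. The same argument at~$a^{-1}x$ gives $(dv_i)_x\to dv_x$.

As $du_x\neq dv_x$, the area of the cap at~$x$ for~$F_i$ converges to~$|D_x|$. By dominated convergence and~\eqref{eq:bad},
\[
\limsup_{i\to\infty}V_i\leq\int_G|D_x|\,dx+\int_{\M\setminus G}|B_x^*|\,dx<V(\varphi)+\eps.
\]
We take $\M'=(N,F_i)$ with $i$ large.
\end{proof}

We now alternate Lemma~\ref{lem:slit} and Proposition~\ref{prop:tilt}.

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Write $s=s_+(\M)$ and $t=t_+(\M)$. Fix $0<\delta<t/3$ and set $p_j=t+(j-1)\delta$ for $j\geq0$. Note that $p_j\geq2t/3$. The implicit constants below depend only on $s$ and~$t$. We construct bands~$\M_j$ with convex boundary, and data~$\varphi_j$ of slope~$p_j$ on them, such that
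\begin{equation}\label{eq:ind}
s_+(\M_j)\geq s,\qquad |t_+(\M_j)-p_{j+1}|<\tfrac\delta2.
\end{equation}

Start with $\M_0=\M$ and $\varphi_0=p_0\theta$. By Proposition~\ref{prop:tilt}, the bound~\eqref{eq:H0} and Lemma~\ref{lem:gap},
\begin{equation}\label{eq:first}
V(0)\geq V(\varphi_0)+t\,(h+s-t)-O(\delta).
\end{equation}

Suppose that $\M_j$ and~$\varphi_j$ are defined and that $p_{j+2}<s$. By~\eqref{eq:ind},
\[
0<p_{j+2}-t_+(\M_j)<\tfrac{3\delta}2<\tfrac s2.
\]
We can thus apply Lemma~\ref{lem:slit} with $t'=p_{j+2}$ and $\eps=\min\{\delta^2,\frac\delta2\}$. It provides a band~$\M_{j+1}$ satisfying~\eqref{eq:ind} and a datum~$\varphi_j'$ of slope~$p_j$ on it, with $V(\varphi'_j)\leq V(\varphi_j)+\delta^2$. Set $\varphi_{j+1}=\varphi_j'+\delta\theta$, where $\theta$ is the coordinate of the new band.

The slopes of $\varphi_j'$ and~$\varphi_{j+1}$ lie below $t_+(\M_{j+1})$, and within~$3\delta$ of it. By Lemma~\ref{lem:gap}, both gaps are at least $s-p_j-O(\delta)$. Proposition~\ref{prop:tilt} gives
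\begin{equation}\label{eq:step}
V(\varphi_j)\geq V(\varphi_{j+1})+2\delta\,(s-p_j)-O(\delta^2).
\end{equation}

The construction stops at the first~$j$ with $p_{j+2}\geq s$, after at most $s/\delta$ steps. The last volume is nonnegative. Adding up~\eqref{eq:first} and the inequalities~\eqref{eq:step}, we obtain
\[
V(0)\geq t\,(h+s-t)+\int_t^s2(s-p)\,dp-O(\delta)=th+s(s-t)-O(\delta).
\]
It remains to let $\delta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:convex} and continuity, we can assume that $\M$ has convex boundary. For the zero datum, the chord $[dv_x,du_x]$ divides~$B_x^*$ into the cap~$D_x$ and a complementary cap. Replacing the coordinate $\theta$ with~$-\theta$ leaves $u$ and~$v$ unchanged, but reverses the orientation of the strip and the sign of the degree. It therefore exchanges the two caps, and it exchanges $(s_+,t_+)$ with $(s_-,t_-)$. The volumes of the two families of caps add up to $\pi\vol_{HT}(\M)$. Applying Proposition~\ref{prop:half} to each of them gives~\eqref{eq:main}. Optimality was shown in Example~\ref{ex:mobius}.
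\end{proof}

For $0\leq t\leq s$, the quantity $th+s(s-t)$ is affine in~$t$, so it lies between $s^2$ and~$sh$. Hence every Finsler M\"obius band satisfies
\begin{equation}\label{eq:weak}
\pi\vol_{HT}(\M)\geq s_+\min\{s_+,h\}+s_-\min\{s_-,h\}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:SY}]
Normalize the systole to~$1$, so that $s_\pm\geq1$ and $t_\pm\geq\frac12$. Fix a sign and drop it from the notation. If $t\geq1$, then $th+s(s-t)\geq h$. If $\frac12\leq t\leq1$, then
\[
th+s(s-t)\geq th+1-t\geq\min\{h,\tfrac{1+h}2\}.
\]
Summing over the two signs gives $\pi\vol_{HT}(\M)\geq\min\{2h,1+h\}$, which is~\eqref{eq:SY}. For optimality, take $s_\pm=1$ in Example~\ref{ex:mobius}, with $t_\pm=1$ if $h\leq1$ and $t_\pm=\frac12$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Pu}]
Normalize the systole to~$1$. Remove a small disk whose boundary has length less than~$\eps$ in both directions. In the remaining M\"obius band, loops of odd degree are noncontractible in~$\RP^2$, so $s_\pm\geq1$. An arc realizing the height can be closed up along the boundary into a loop of odd degree, so $h\geq1-\eps$. By~\eqref{eq:weak}, we get $\pi\vol_{HT}(\RP^2)\geq2(1-\eps)$, and we let $\eps$ tend to zero. The round metric attains equality.
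\end{proof}

\section{Systolic inequality on non-reversible Klein bottles}\label{sec:klein}

In this section, we prove Theorem~\ref{thm:klein}. We write $\K=\R^2/\langle a,b\rangle$, where
\[
a(\theta,y)=(\theta+1,-y),\qquad b(\theta,y)=(\theta,y+1).
\]
If $\alpha$ is a one-form with $\alpha<F$ on nonzero vectors, then $F-\alpha$ is a Finsler metric. Its dual disks are translates of those of~$F$, so it has the same Holmes--Thompson volume. The following lemma takes the place of the symmetry assumptions of~\cite{SY16}.

\begin{lemma}\label{lem:split}
Let $F$ be a Finsler metric on~$\K$ with systole~$1$, and let $0<h_0<\frac12$. There exist a closed one-form $\alpha<F$ and a smooth simple closed curve cutting~$\K$ into two M\"obius bands whose heights for $F-\alpha$ are at least~$h_0$. If $F$ is reversible, their heights for~$F$ are also at least~$h_0$.
\end{lemma}

\begin{proof}
We first construct a calibrating function, as in~\cite{BI02}. Let $\Lambda=\langle a^2,b\rangle\simeq\Z^2$ and fix $x_0\in\R^2$. The stable norm $\|g\|=\lim\frac1n d(x_0,g^nx_0)$ extends from~$\Lambda$ to a sublinear function on $\Lambda\otimes\R$. It satisfies $\|g\|\leq d(x_0,gx_0)$.

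Resolve the crossings of a generic loop of the torus $\R^2/\Lambda$ in the class~$b^n$, with $n\geq1$. The noncontractible loops so obtained are simple and parallel, so they lie in the classes~$b^{\pm1}$, and there are at least~$n$ of them. Hence $\|b\|\geq1$.

By the Hahn--Banach theorem, there is a linear form $\lambda\leq\|\cdot\|$ with $\lambda(b)=\|b\|$. The function
\[
f_0(x)=\inf_{g\in\Lambda}\bigl(\lambda(g)+d(gx_0,x)\bigr)
\]
is finite, since $d(gx_0,x_0)\geq\|g^{-1}\|\geq-\lambda(g)$. It satisfies $df_0\leq F$ almost everywhere and $f_0\circ g=f_0+\lambda(g)$. Fix $m\in(2h_0,1)$. Mollifying~$f_0$ and multiplying by $m/\|b\|<1$, we get a smooth function~$f$ and a real number~$p$ with
\[
df<F,\qquad f\circ b=f+m,\qquad f\circ a^2=f+2p.
\]

Set
\[
\alpha=\tfrac12\,d(f+f\circ a),\qquad q=\tfrac12\,(f-f\circ a+p).
\]
The form~$\alpha$ descends to~$\K$. Since $ab=b^{-1}a$, we have $q\circ b=q+m$, and also $q\circ a=-q$. From $df=\alpha+dq$ and $d(f\circ a)=\alpha-dq$, we deduce that $F-\alpha>|dq|$. If $F$ is reversible, then $|df|$ and $|d(f\circ a)|$ are less than~$F$, so $F>|dq|$ as well.

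Choose a regular value~$r$ of~$q$ with $h_0<2r<m-h_0$. On the cylinder $\R^2/\langle a^2\rangle$, the function~$q$ tends to $\pm\infty$ at the two ends. Hence the level $\{q=r\}$ contains a noncontractible circle~$c$. The nontrivial deck transformations of this cylinder over~$\K$ send~$c$ into the levels $r+nm$ with $n\neq0$ if they preserve the orientation, and into the levels $-r+nm$ otherwise. None of these values equals~$r$. Thus $c$ projects to a simple closed curve in the class~$a^{\pm2}$, which cuts~$\K$ into two M\"obius bands.

An arc realizing the height of either band lifts to an arc joining~$c$ to its image under an orientation-reversing deck transformation. Along this arc, $q$ changes in absolute value by at least $\min\{2r,m-2r\}>h_0$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klein}]
Normalize the systole to~$1$. Let $\M$ be one of the two bands of Lemma~\ref{lem:split}, endowed with $F-\alpha$. Two loops of~$\M$ of degrees $1$ and~$-1$ are noncontractible in~$\K$, and the integrals of~$\alpha$ along them are opposite. Hence $s_++s_-\geq2$.

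For every $s>0$, we have $s\min\{s,h_0\}\geq sh_0-\frac14h_0^2$. For the larger of $s_+$ and~$s_-$, which is at least~$1$, we even have $s\min\{s,h_0\}=sh_0$. By~\eqref{eq:weak},
\[
\pi\vol_{HT}(\M)\geq(s_++s_-)h_0-\tfrac14h_0^2\geq2h_0-\tfrac14h_0^2.
\]
Summing over the two bands and letting $h_0$ tend to~$\frac12$, we obtain $\pi\vol_{HT}(\K)\geq2-\frac18=\frac{15}8$. The next example shows that the constant is optimal.
\end{proof}

\begin{example}\label{ex:klein}
In the basis $(d\theta,dy)$, consider the triangle and the kite
\[
Q=\conv\{(1,0),\,(-\tfrac34,\pm1)\},\qquad P=\conv\bigl(Q\cup\{(-1,0)\}\bigr),
\]
of areas $\frac74$ and~$2$. Let $\varrho\in[0,\frac14]$ be the distance from $y$ to~$\frac12\Z$. It is a function on~$\K$. Let the dual disk be $P$ where $\varrho\leq\frac18$ and $Q$ where $\varrho\geq\frac18+\eps$, with linear interpolation in between. As $\eps\to0$,
\[
\pi\vol_{HT}(\K)\longrightarrow\tfrac12\cdot2+\tfrac12\cdot\tfrac74=\tfrac{15}8.
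\]

Let us check that the systole is at least~$1$. We have $F\geq d\theta$ and $F\geq-\frac34\,d\theta+|dy|$ everywhere. A noncontractible loop~$\gamma$ lifts to a path from a point $(\theta,y)$ to $(\theta+n,(-1)^ny+k)$ with $(n,k)\neq(0,0)$. The first inequality gives $\ell(\gamma)\geq1$ if $n\geq1$, and the second does so if $n=0$ or $n\leq-2$.

If $n=-1$, the path meets the line $\{y=k/2\}$, where $\varrho=0$. If $\varrho\leq\frac18$ all along~$\gamma$, then $F\geq-d\theta$ along~$\gamma$, and $\ell(\gamma)\geq1$. Otherwise, the total variation of~$\varrho$ along~$\gamma$ is at least~$\frac14$, and $\ell(\gamma)\geq\frac34+\frac14=1$.
\end{example}

\begin{remark}
If $F$ is reversible, both bands of Lemma~\ref{lem:split} have systole at least~$1$ and height at least~$h_0$ for~$F$. By Theorem~\ref{thm:SY}, each has volume at least $\frac2\pi h_0$. This gives a short proof of Cossarini's theorem on the Klein bottle, \cf~Theorem~\ref{thm:known}.
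\end{remark}

\section{Systolic inequalities for the Busemann volume}\label{sec:busemann}

In this section, we prove Theorem~\ref{thm:kleinB}. We use the following inequality of Burago and Ivanov, which also underlies the result of~\cite{BG24} on the torus.

\begin{proposition}[{\cite[Proposition~2.2]{BI12}}]\label{prop:BI}
Let $B\subset\R^2$ be a convex body symmetric about the origin. Let $\xi_1,\dots,\xi_n$ be linear forms with $\xi_i\leq1$ on~$B$, and let $\mu_1,\dots,\mu_n\geq0$ have sum~$1$. Then
\[
\sum_{i<j}\mu_i\mu_j\,|\xi_i\wedge\xi_j|\leq\frac1{|B|}.
\]
\end{proposition}

It is stated in~\cite{BI12} for polygons. The general case follows by enlarging~$B$ to a symmetric polygon on which $\xi_i\leq1$ still holds.

\begin{proposition}\label{prop:mobiusB}
Every reversible Finsler M\"obius band satisfies
\[
\vol_B(\M)\geq\frac\pi4\,\sys(\M)\,\min\bigl\{h(\M),\tfrac12\sys(\M)\bigr\}.
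\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:convex} and scaling, we can assume that $\M$ has convex boundary and systole~$1$. Then $s_+\geq1$ and $t:=t_+\geq\frac12$. Set $h_0=\min\{h(\M),\frac12\}$.

Let $w_0$ be the function~$w$ of the zero datum, and set $q=\frac12w_0$. By reversibility, $dq\in B_x^*$ almost everywhere. Let $u$ and~$v$ be the functions of the datum~$p\theta$, with $0<p<t$, and set $H=\max\{H(p\theta),0\}$. Lemma~\ref{lem:coarea} and~\eqref{eq:H0} give
\[
\int_C|du\wedge dq|\geq2ph_0,\qquad \int_C|dv\wedge dq|\geq2ph_0,\qquad \int_C|du\wedge dv|\geq4pH,
\]
where the last bound uses $|du\wedge dv|=|du\wedge d(u-v)|$.

Let $\mu\in[0,1]$. Apply Proposition~\ref{prop:BI} to $dq$, $du$ and~$dv$ with the weights $1-\mu$, $\frac\mu2$ and~$\frac\mu2$. Integrating over~$C$ and dividing by two, we obtain
\[
\tfrac1\pi\vol_B(\M)\geq\mu(1-\mu)\,ph_0+\tfrac12\mu^2pH.
\]
Let $p$ tend to~$t$. By Lemma~\ref{lem:gap} with $s=1$,
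\[
\tfrac1\pi\vol_B(\M)\geq\mu(1-\mu)\,th_0+\tfrac12\mu^2t\max\{1-t,0\}.
\]
If $t\geq1$, the choice $\mu=\frac12$ gives the lower bound~$\frac14h_0$. If $t\leq1$, the right-hand side is at least
\[
\mu(1-\mu)\,th_0+\mu^2t(1-t)\,h_0=h_0\,\mu t\,(1-\mu t),
\]
because $h_0\leq\frac12$. The choice $\mu=\frac1{2t}\leq1$ again gives~$\frac14h_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kleinB}]
Normalize the systole to~$1$. The two bands of Lemma~\ref{lem:split} are $\pi_1$-injective in~$\K$, so their systoles for~$F$ are at least~$1$. Their heights for~$F$ are at least~$h_0$. By Proposition~\ref{prop:mobiusB}, each has Busemann volume at least~$\frac\pi4h_0$. Letting $h_0$ tend to~$\frac12$ gives $\vol_B(\K)\geq\frac\pi4$. The norm $\max\{|d\theta|,|dy|\}$ on $\R^2/\langle a,b\rangle$ has systole~$1$ and Busemann volume~$\frac\pi4$.
\end{proof}

\begin{remark}
Flat bands with the sup-norm show that Proposition~\ref{prop:mobiusB} is optimal whenever $h(\M)\leq\frac12\sys(\M)$. This is exactly the range where they are extremal. Indeed, let $h>\frac12$, fix $0<m<h-\frac12$, and let $k>0$ be small. On the band $|y|\leq\frac h2$, take as dual disk
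\[
\conv\{(0,\pm1),(\pm1,\pm\tfrac km)\}\ \text{ if }|y|\leq\tfrac m2,\qquad \conv\{(0,\pm1),(\pm(1-k),0)\}\ \text{ otherwise},
\]
with independent signs, and interpolate in a thin layer. As in Example~\ref{ex:mobius}, the systole is~$1$ and the height is~$h$. The Busemann volume is arbitrarily close to
\[
\pi\Bigl(\frac{m}{4-2k/m}+\frac{(h-m)(1-k)}4\Bigr)=\frac\pi4\Bigl(h-k\bigl(h-m-\tfrac12\bigr)\Bigr)+O(k^2),
\]
which is less than~$\frac\pi4h$. We have not determined the optimal bound for the Busemann volume of these wider bands.
\end{remark}

\end{document}
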